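\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Sharp LPR inequalities for Vilenkin systems]{Sharp Littlewood--Paley--Rubio de Francia inequalities for Vilenkin systems}
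\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vilenkin systems, Rubio de Francia inequality, endpoint estimates, martingales, sparse domination}

\begin{abstract}
We find the order of the best constants in both forms of Rubio de Francia's inequality for every Vilenkin system, bounded or not. The square function estimate in $L^p$, $p\ge2$, has constant of order $p$. The reverse estimate in $L^q$, $1<q\le2$, has constant of order $(q-1)^{-1/2}$ and fails for all $q\le1$, which answers a question of Tselishchev. Its sharp substitute at $q=1$ is an $L\log^{1/2}L$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ on $\T$ and a set $E\subset\Z$, let $P_Ef$ be the part of the Fourier series of $f$ with frequencies in $E$. The Littlewood--Paley theorem compares the $L^p$-norm of $f$ with the norm of the square function built from the dyadic intervals. Rubio de Francia \cite{RdF} discovered that one half of this comparison survives for arbitrary pairwise disjoint intervals $I_s$: if $2\le p<\infty$, then
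\begin{equation}\label{A}
\Big\|\Big(\sum_s|P_{I_s}f|^2\Big)^{1/2}\Big\|_p\le\cA\,\|f\|_p.
\end{equation}
Passing to the adjoint operator, one obtains for $1<q\le2$ the inequality
\begin{equation}\label{B}
\Big\|\sum_sf_s\Big\|_q\le\cB\,\Big\|\Big(\sum_s|f_s|^2\Big)^{1/2}\Big\|_q,\qquad\supp\widehat f_s\subset I_s.
\end{equation}
Although \eqref{A} breaks down at $p=\infty$, Bourgain \cite{Bour} proved \eqref{B} for $q=1$, and Kislyakov and Parilov \cite{KP} extended it to all $0<q\le2$.

We study these two inequalities for Vilenkin systems. Take any integers $p_j\ge2$, $j\ge0$, and put $m_0=1$, $m_{j+1}=p_jm_j$. Expand $x\in[0,1)$ and $n\in\Z_+$ as $x=\sum x_j/m_{j+1}$ and $n=\sum n_jm_j$, with digits $0\le x_j,n_j<p_j$. The Vilenkin functions
$$
w_n(x)=\prod_je(n_jx_j/p_j),\qquad e(t)=e^{2\pi it},
$$
are the characters of the group $\prod_j\Z_{p_j}$ and form an orthonormal basis of $L^2[0,1)$. The system is called bounded if $\sup p_j<\infty$; the choice $p_j\equiv2$ gives the Walsh system. From now on $\widehat f(n)=\int f\bar w_n$, the spectrum of $f$ is $\supp\widehat f$, and $P_Ef=\sum_{n\in E}\widehat f(n)w_n$.

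Throughout, $\{I_s\}$ is a finite family of pairwise disjoint finite intervals in $\Z_+$. A vector function $F=(f_s)$ is called \emph{admissible} if each $f_s$ has spectrum in $I_s$, and $|F|$ is its pointwise $\ell^2$-norm. For a given Vilenkin system, let $\cA(p)$ and $\cB(q)$ be the least constants for which \eqref{A} and \eqref{B} hold for all families $\{I_s\}$. The symbols $\lesssim$ and $\asymp$ hide only \emph{absolute} constants. In particular, these constants depend neither on the exponents nor on $\{p_j\}$.

The finiteness of $\cA(p)$ for $2\le p<\infty$, and with it that of $\cB(q)\le\cA(q')$ for $1<q\le2$, was proved by Osipov \cite{Osip} for the Walsh system and by Tselishchev, first for bounded \cite{Ts1} and then for arbitrary Vilenkin systems \cite{Ts2}. The main theorem of \cite{Ts2} bounds $\cA(p)$ by an unspecified function of $p$. Whether \eqref{B} holds for $0<q\le1$ was asked in the last section of \cite{Ts1}, where the question is described as open even for Walsh functions. Our main result gives the order of both constants and answers this question.

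\begin{theorem}\label{main}
For every Vilenkin system,
$$
\cA(p)\asymp p\quad(2\le p<\infty),\qquad\cB(q)\asymp\frac1{\sqrt{q-1}}\quad(1<q\le2),
$$
and $\cB(q)=\infty$ for $0<q\le1$.
\end{theorem}

Thus no Vilenkin system satisfies the analogue of Bourgain's theorem. On the other hand, $\cB(q)$ is only the square root of the bound given by duality. The next theorem says what remains true at $q=1$.

\begin{theorem}\label{end}
For every Vilenkin system and every admissible $F=(f_s)$,
\begin{equation}\label{orl}
\Big\|\sum_sf_s\Big\|_1\lesssim1+\int\Phi(|F|),\qquad\Phi(t)=t\log^{1/2}(e+t).
\end{equation}
For no Vilenkin system can $\Phi$ be replaced by an increasing function which is $o(\Phi(t))$ as $t\to\infty$, even with a larger constant. Moreover, for arbitrary $h=(h_s)$ in $L^2(\ell^2)$ and $\lambda>0$,
\begin{equation}\label{weak}
\Big|\Big\{\Big|\sum_sP_{I_s}h_s\Big|>\lambda\Big\}\Big|\lesssim\lambda^{-1}\|h\|_1.
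\end{equation}
\end{theorem}

The bound for $\cA(p)$ comes from a pointwise estimate. Call the segments $[l/m_k,(l+1)/m_k)$ the \emph{$k$-atoms}. The $(k+1)$-atoms inside a $k$-atom are indexed by $x_k\in\Z_{p_k}$. A union of cyclically consecutive ones, possibly of all, is a \emph{generalized interval of rank $k$} (cf.\ \cite{Y3}). We write $\av f{r,\omega}=(|\omega|^{-1}\int_\omega|f|^r)^{1/r}$. For a weight $v$ and $r>1$ we put $[v]_{A_r}=\sup_\omega\av v{1,\omega}\av{v^{-1/(r-1)}}{1,\omega}^{r-1}$, where $\omega$ runs over the generalized intervals.

\begin{theorem}\label{sparse}
For every Vilenkin system, every family $\{I_s\}$ and every $f\in L^2$ there are generalized intervals $\omega_i$ and pairwise disjoint sets $E_i\subset\omega_i$ with $|E_i|\ge|\omega_i|/6$ such that
\begin{equation}\label{sp}
\Big(\sum_s|P_{I_s}f|^2\Big)^{1/2}\lesssim\sum_i\av f{2,\omega_i}\one_{\omega_i}\quad\text{a.e.}
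\end{equation}
Consequently, for $2<p<\infty$,
\begin{equation}\label{wt}
\Big\|\Big(\sum_s|P_{I_s}f|^2\Big)^{1/2}\Big\|_{L^p(v)}\le C_p\,[v]_{A_{p/2}}^{\max\{1,\frac1{p-2}\}}\|f\|_{L^p(v)},
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

Let us compare these statements with earlier work. To our knowledge, both estimates for $\cB(q)$ and the inequality \eqref{orl} are new already for the Walsh system. For bounded systems, a version of \eqref{B} with $q\le1$ and martingale Hardy norms on the right is proved in \cite{Ts1}. For a single interval, the weak type estimate and weighted estimates are due to Young \cite{Y1,Y3}, and for bounded systems weak type estimates underlie the proofs in \cite{Osip,Ts1}.

On the real line, the counterpart of \eqref{wt} is due to Garg, Roncal and Shrivastava \cite{GRS}, and that of \eqref{sp} to Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR}. The latter paper also treats the Walsh system, for which it obtains a better exponent when $p<3$ and reaches $p=2$. On the line the weighted estimate fails at $p=2$ \cite{Krol,SS}. Vector-valued questions for arbitrary Vilenkin systems were recently studied by Chen and Hong \cite{CH}; see the remark in Subsection~\ref{cons}.

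We do not use the main theorem of \cite{Ts2}. Section~\ref{s3} contains a short new proof of it.

\section{Preliminaries}

\subsection{Blocks and martingales}
Let $\F_k$ be generated by the $k$-atoms, let $\E_k=\E(\cdot|\F_k)$, and let $\E$ be the integral over $[0,1)$. Put $n^{(k)}=\sum_{j\ge k}n_jm_j$ and call $B=[n^{(k)},n^{(k)}+m_k)$ the \emph{$k$-block} of $n$. On each $k$-atom, $w_n$ is a constant multiple of $w_{n^{(k)}}$, and Vilenkin functions from different $k$-blocks are orthogonal. Therefore
\begin{equation}\label{block}
P_Bg=w_n\E_k(\bar w_ng).
\end{equation}
It follows that \emph{if $A$ is a union of $k$-blocks, then $P_A$ commutes with multiplication by $\F_k$-measurable functions}. If $A_i$ are disjoint sets of this kind, Bessel's inequality on each $k$-atom gives
\begin{equation}\label{bessel}
\sum_i\E_k|P_{A_i}g|^2\le\E_k|g|^2.
\end{equation}

We use two classical inequalities, both for $1\le q\le2$. The dual form of Doob's inequality says that $\|\sum\E_ka_k\|_q\le q\|\sum a_k\|_q$ for $a_k\ge0$. The Burkholder--Davis--Gundy inequality says that
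\begin{equation}\label{bdg}
\Big\|\Big(\sum_k|Y_{k+1}-Y_k|^2\Big)^{1/2}\Big\|_q\lesssim\big\|\sup_k|Y_k|\big\|_q
\end{equation}
for every Hilbert space valued martingale $Y$ (see \cite{BDG}, and \cite{KS} for the passage to Hilbert spaces).

Put $\theta_\lambda(t)=\min\{t,t^2/\lambda\}$. Given finitely many $\F_{k+1}$-measurable functions $a_k\ge0$ and $\eps>0$, let
\begin{equation}\label{Sk}
S_k=\Big(\eps^2+\sum_{l<k}a_l^2\Big)^{1/2},\qquad S=\max_kS_k.
\end{equation}
Then $S_k$ is $\F_k$-measurable. Since $\theta_\lambda(t)\le3(\sqrt{\lambda^2+t^2}-\lambda)$, we have
\begin{equation}\label{tel}
\sum_k\theta_{S_k}(a_k)\le3S.
\end{equation}
This yields L\'epingle's inequality \cite{Lep} with a constant uniform in $1\le q\le2$:
\begin{equation}\label{lep}
\Big\|\Big(\sum_k(\E_ka_k)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_ka_k^2\Big)^{1/2}\Big\|_q.
\end{equation}
Indeed, $U=\sum\E_k\theta_{S_k}(a_k)$ satisfies $\|U\|_q\le6\|S\|_q$. As $t\le\theta_\lambda(t)+(\lambda\theta_\lambda(t))^{1/2}$, the function on the left of \eqref{lep} is at most $U+(SU)^{1/2}$. Now let $\eps\to0$.

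\subsection{Maximal functions and cells}
Let $M_rf(x)=\sup_{\omega\ni x}\av f{r,\omega}$, the supremum being taken over generalized intervals. Let $M^v$ be the analogue of $M_1$ with averages taken with respect to $v\,dx$. Two intersecting generalized intervals of different ranks are nested, and of three arcs with a common point one is covered by the other two. So any finite family of generalized intervals has a subfamily with the same union and overlap at most $2$. Hence $M^v$ is of weak type $(1,1)$ with respect to $v\,dx$ with constant $2$, and its norm on $L^r(v)$ is $\lesssim r'$ for $r>1$.

Next we define a binary tree of segments called \emph{cells}. Its root is $[0,1)$, of rank $0$. A cell of rank $k$ consists of $d\ge2$ consecutive $(k+1)$-atoms of one $k$-atom. Its children consist of the first $\lceil d/2\rceil$ and the last $\lfloor d/2\rfloor$ of them. A child which is a single $(k+1)$-atom is regarded as a cell of rank $k+1$. Each child has at least one third of the length of its parent.

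For such a cell $Q$ and $j\ge0$, let $Q_j$ be the union of those $(k+1)$-atoms of the same $k$-atom whose distance to $Q$ in $\Z_{p_k}$ is at most $2^jd$. This is a generalized interval. We write $3Q$ for $Q_0$. Clearly $|3Q|\le3|Q|$, and $Q'\subset Q$ implies $3Q'\subset3Q$.

\subsection{Simple intervals and scheme of proof}
An interval in $\Z_+$ is \emph{simple of rank $k$} if it is a union of $k$-blocks and lies in one $(k+1)$-block. For such intervals Bourgain's theorem does carry over.

\begin{theorem}\label{simple}
If all $I_s$ are simple, of arbitrary ranks, then $\|\sum f_s\|_q\lesssim\|F\|_q$ for all admissible $F$ and $1\le q\le2$.
\end{theorem}

In Section~\ref{s3} we show that, on a cell far from the support of $g$, each $P_{I_s}g$ is close to a combination of four characters. This gives Theorem~\ref{sparse}, the bound $\cA(p)\lesssim p$, and \eqref{weak}. Theorem~\ref{simple} is proved in Section~\ref{s4}. In Section~\ref{s5} we pass from simple intervals to arbitrary ones by a stopping time argument that loses only the factor $(q-1)^{-1/2}$, and we deduce \eqref{orl}. Section~\ref{s6} contains all the lower estimates. A transference lemma is postponed to Section~\ref{s7}.

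\section{The proof of Theorem \ref{sparse}}\label{s3}

Write $I_s=[a_s,b_s)$ and
$$
Tg=(P_{I_s}g)_s,\qquad T^*h=\sum_sP_{I_s}h_s,\qquad Ph=(P_{I_s}h_s)_s.
$$
These three operators are contractions in $L^2$.

\subsection{A substitute for the constants}
For a cell $Q$ of rank $k$, let $\cV(Q)$ be the space of functions $u=(u_s)$ on $Q$ such that $u_s$ is a linear combination of the functions $w_n$ with $n\in\{a_s^{(k)},a_s^{(k+1)},b_s^{(k)},b_s^{(k+1)}\}$.

\begin{lemma}\label{nik}
If $u\in\cV(Q)$, then $\sup_Q|u|\lesssim\av u{2,Q}$.
\end{lemma}

\begin{proof}
Let $\phi(j)=\sum_{i=1}^3c_iz_i^j$ with $|z_i|=1$. For every integer $l$, the product of the three operators $\phi\mapsto\phi(\cdot+l)-z_i^l\phi$ annihilates $\phi$. Hence
$$
|\phi(j)|\le3|\phi(j+l)|+3|\phi(j+2l)|+|\phi(j+3l)|.
$$
Let $0\le j<d$ and $d\ge7$. Average this over $1\le\pm l\le(d-1)/6$, with the sign chosen so that all the points stay in $[0,d)$. We get $|\phi(j)|^2\lesssim d^{-1}\sum_{0\le i<d}|\phi(i)|^2$. For $d\le6$ this bound is trivial.

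Each $u_s$ is a sum of at most two functions $w_\varkappa\phi(x_k)$, with $\phi$ as above and with distinct $\varkappa\in m_{k+1}\Z_+$. These functions are orthogonal on every $(k+1)$-atom. Thus $\sup_Q|u_s|^2\lesssim\av{u_s}{2,Q}^2$, and we sum over $s$.
\end{proof}

\subsection{An estimate on one cyclic group}
For $g$ on $\Z_\nu$ and an integer interval $J=[\alpha,\beta)\subset[0,\nu)$, put $\widehat g(\gamma)=\nu^{-1}\sum_yg(y)e(-\gamma y/\nu)$ and $P_Jg(x)=\sum_{\gamma\in J}\widehat g(\gamma)e(\gamma x/\nu)$. We need the large sieve inequality \cite{MV}: if the points $t_i$ are $\delta$-separated modulo $1$ and $y$ runs over $H$ consecutive integers, then
$$
\sum_i\Big|\sum_yc_ye(yt_i)\Big|^2\le(H+\delta^{-1})\sum_y|c_y|^2.
$$

\begin{lemma}\label{cyc}
Let $Q\subset\Z_\nu$ be an arc of $d$ points, let $R\ge d$ be an integer, and let $g$ be supported in $\{y:R<\dist(y,Q)\le2R\}$. For any disjoint intervals $J=[\alpha_J,\beta_J)\subset[0,\nu)$ there are numbers $A_J,B_J$ such that for all $x\in Q$
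$$
\sum_J\big|P_Jg(x)-A_Je(\alpha_Jx/\nu)-B_Je(\beta_Jx/\nu)\big|^2\lesssim\frac{d^2}{R^3}\sum_y|g(y)|^2.
$$
\end{lemma}

\begin{proof}
We may assume that $Q=\{0,\dots,d-1\}$. If $|J|<\nu/R$, take $A_J=P_Jg(0)$ and $B_J=0$. For $\gamma\in J$ we have $|e(\gamma x/\nu)-e(\alpha_Jx/\nu)|\le2\pi d/R$, so the corresponding summand is at most $(2\pi d/R)^2(\nu/R)\sum_{\gamma\in J}|\widehat g(\gamma)|^2$. Parseval's identity disposes of these intervals.

For the other intervals we sum the geometric progression. With the kernel $K(y)=\nu^{-1}(e(y/\nu)-1)^{-1}$, this gives
\begin{gather*}
P_Jg(x)=e(\beta_Jx/\nu)G_x(\beta_J)-e(\alpha_Jx/\nu)G_x(\alpha_J),\\
G_x(\gamma)=\sum_yg(y)K(x-y)e(-\gamma y/\nu).
\end{gather*}
Take $A_J=-G_0(\alpha_J)$ and $B_J=G_0(\beta_J)$. Since $|K(y)|\le1/(4\,\dist(y,0))$, on the support of $g$ we have
$$
|K(x-y)-K(-y)|=\nu\,|1-e(x/\nu)|\,|K(x-y)|\,|K(-y)|\le d/R^2.
$$
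This support is represented by integers from an interval of length $5R$. The points $\alpha_J/\nu$ are $1/R$-separated modulo $1$, and so are the points $\beta_J/\nu$. It remains to apply the large sieve to $G_x-G_0$.
\end{proof}

\begin{lemma}\label{far}
Let $Q$ be a cell and let $g\in L^2$ vanish on $3Q$. Then there is $u\in\cV(Q)$ such that
$$
\sup_Q|Tg-u|\lesssim\sum_{j\ge1}2^{-j}\av g{2,Q_j}.
$$
\end{lemma}

\begin{proof}
Let $Q$ have rank $k$ and consist of $d$ $(k+1)$-atoms of the $k$-atom $\widetilde Q$. Put $\nu=p_k$. For every $n$, the function $P_{[n^{(k)},n)}g$ is a constant multiple of $w_{n^{(k)}}$ on $\widetilde Q$. So we may replace the intervals $I_s$ by $[a_s^{(k)},b_s^{(k)})$, which are still disjoint. They are unions of $k$-blocks, so only the values of $g$ on $\widetilde Q$ now matter. By linearity we may assume that $g$ is supported in $Q_j\setminus Q_{j-1}$ for one $j\ge1$, and prove the bound $2^{-j}\av g{2,Q_j}$.

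On $\widetilde Q$ we expand $g=\sum_\varkappa w_\varkappa g_\varkappa(x_k)$ over $\varkappa\in m_{k+1}\Z_+$. Here $g_\varkappa$ are functions on $\Z_\nu$, and $\sum_\varkappa|g_\varkappa(y)|^2$ is the mean of $|g|^2$ over the $y$-th $(k+1)$-atom of $\widetilde Q$. On $\widetilde Q$ we have
$$
P_{I_s}g=\sum_\varkappa w_\varkappa\,(P_{J(s,\varkappa)}g_\varkappa)(x_k),\qquad J(s,\varkappa)=\{\gamma\in[0,\nu):\varkappa+\gamma m_k\in I_s\}.
$$
Unless $\varkappa\in\{a_s^{(k+1)},b_s^{(k+1)}\}$, the interval $J(s,\varkappa)$ is empty or equals $[0,\nu)$, and the summand vanishes on $Q$. So at most two summands remain for each $s$.

For fixed $\varkappa$ the remaining intervals $J(s,\varkappa)$ are disjoint, and we apply Lemma~\ref{cyc} to $g_\varkappa$ with $R=2^{j-1}d$. After multiplication by $w_\varkappa$, the exponentials in that lemma become characters allowed in the definition of $\cV(Q)$. The square of the total error is $\lesssim d^2R^{-3}\sum_{\varkappa,y}|g_\varkappa(y)|^2\lesssim4^{-j}\av g{2,Q_j}^2$.
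\end{proof}

\subsection{The pointwise estimate}
We use a recursion in the manner of Lerner \cite{Ler}. Fix a cell $Q$ and put $g=f\one_{3Q}$, $\lambda=5\av f{2,3Q}$. Consider the maximal cells $Q'\subset Q$ such that $\av{Tg}{2,Q'}>\lambda$ or $\inf_{Q'}M_2g>\lambda$. If $\lambda=0$ there are none. Otherwise their total length is at most $3\lambda^{-2}\|g\|_2^2\le|Q|/2$. Almost everywhere on the rest of $Q$ we have $|Tg|\le\lambda$.

Let $Q''$ be the parent of a selected cell $Q'$. By maximality, $\av{Tg}{2,Q''}\le\lambda$, and $\av g{2,\omega}\le\lambda$ for every generalized interval $\omega\supset Q''$. The set $Q'_j\cup Q''$ is a generalized interval of measure at most $3|Q'_j|$. Hence
$$
\av{Tg}{2,Q'}\lesssim\lambda,\qquad\av g{2,Q'_j}\lesssim\lambda\quad(j\ge0).
$$
Put $g'=g-f\one_{3Q'}$. These bounds and the $L^2$-boundedness of $T$ give $\av{Tg'}{2,Q'}\lesssim\lambda$. By Lemma~\ref{far}, $|Tg'-u|\lesssim\lambda$ on $Q'$ for some $u\in\cV(Q')$. Then $\av u{2,Q'}\lesssim\lambda$, and Lemma~\ref{nik} shows that $|Tg'|\lesssim\lambda$ on $Q'$. Thus, with an absolute constant $C$,
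$$
|T(f\one_{3Q})|\one_Q\le C\av f{2,3Q}\one_Q+\sum_{Q'}|T(f\one_{3Q'})|\one_{Q'}\quad\text{a.e.}
$$
We iterate this, starting from $[0,1)$. After $n$ steps the remainder lives on a set of measure at most $2^{-n}$. This proves \eqref{sp}, the pairs $(\omega_i,E_i)$ being $(3Q,\,Q\setminus\bigcup Q')$ for all the cells $Q$ that arise.

\subsection{Norm estimates}\label{cons}
For $h\ge0$, \eqref{sp} gives
\begin{equation}\label{form}
\int|Tf|\,h\lesssim\sum_i|E_i|\av f{2,\omega_i}\av h{1,\omega_i}\le\int M_2f\,M_1h.
\end{equation}
For $p\ge3$ the right-hand side is $\lesssim p\|f\|_p\|h\|_{p'}$. The range $2\le p\le3$ follows by interpolation, so $\cA(p)\lesssim p$.

The deduction of \eqref{wt} is standard (cf.\ \cite{BFP}). Put $r=p/2$, $\rho=v^{-1/(r-1)}$ and $[v]=[v]_{A_r}$. For a pair $(\omega,E)=(\omega_i,E_i)$ let $a=v(\omega)/v(E)\ge1$ and $b=\rho(\omega)/\rho(E)\ge1$. H\"older's inequality gives $|E|^r\le v(E)\rho(E)^{r-1}$, whence $ab^{r-1}\le6^r[v]$. Therefore
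$$
\frac{\av\rho{1,\omega}^{1/2}\,v(\omega)}{\rho(E)^{1/p}v(E)^{1/p'}}\le[v]^{1/p}a^{1/p'}b^{1/p}\le C_p[v]^{\max\{1,\frac1{p-2}\}}=:C_v.
$$
Also $\av f{2,\omega}^2\le\av\rho{1,\omega}\inf_EM^\rho(|f|^2/\rho)$ and $\int_\omega hv\le v(\omega)\inf_EM^vh$. By \eqref{sp} and H\"older's inequality,
$$
\int|Tf|\,hv\lesssim C_v\,\|M^\rho(|f|^2/\rho)\|_{L^r(\rho)}^{1/2}\,\|M^vh\|_{L^{p'}(v)}.
$$
Since $\rho^{1-r}=v$, the bounds for $M^\rho$ and $M^v$ give \eqref{wt}. Theorem~\ref{sparse} is proved.

\begin{remark}
Let $X$ be a Banach function space such that $X$ and its $2$-concavification $X_{(2)}$ are UMD spaces. Then \eqref{A} holds in $L^p(X)$, $2<p<\infty$, uniformly over all Vilenkin systems. This was known for the trigonometric \cite{PSX} and Walsh \cite{Ts3} systems; the general case is mentioned as open in \cite{CH}. To prove it, integrate \eqref{form} in the variable of $X$. It then suffices to bound $M_1$ on $L^{p/2}(X_{(2)})$ and on $L^{p'}(X^*)$. Every generalized interval is a segment, or becomes one after each digit $x_j$ is shifted by $\lfloor p_j/2\rfloor$, or fills more than half of an atom. So we only need that the usual lattice maximal operator is bounded on $L^r(Y)$, $1<r<\infty$, for every UMD function space $Y$, which is proved in \cite{RdF2}.
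\end{remark}

\subsection{A Calder\'on--Zygmund decomposition}
Decompositions whose bad parts are orthogonal to several characters were used by Young \cite{Y1} and by Nazarov, Oberlin and Thiele \cite{NOT}. We need the following version.

\begin{lemma}\label{cz}
For $h\in L^2(\ell^2)$ and $\lambda>0$ there are a decomposition $h=h'+h''$ and a set $\Omega$ such that
$$
\|h'\|_2^2\lesssim\lambda\|h\|_1,\qquad|\Omega|\lesssim\lambda^{-1}\|h\|_1,\qquad\int_{\Omega^c}\big(|T^*h''|+|Ph''|\big)\lesssim\|h\|_1.
$$
\end{lemma}

\begin{proof}
If $\|h\|_1>\lambda$, take $h'=0$ and $\Omega=[0,1)$. Otherwise consider the maximal cells $Q$ with $\av h{1,Q}>\lambda$. They satisfy $\av h{1,Q}\le3\lambda$. Let $h_Q$ be the orthogonal projection of $h|_Q$ onto $\cV(Q)$. Since $\av{h_Q}{2,Q}^2\le\av h{1,Q}\sup_Q|h_Q|$, Lemma~\ref{nik} gives $\sup_Q|h_Q|\lesssim\av h{1,Q}$. Put $b_Q=(h-h_Q)\one_Q$, $h''=\sum b_Q$ and $\Omega=\bigcup3Q$. Then $|h'|\lesssim\lambda$ and $\|h'\|_1+\sum\|b_Q\|_1\lesssim\|h\|_1$, and the first two estimates follow.

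Let $|g|\le1$ and $g=0$ on $3Q$. With $u$ from Lemma~\ref{far},
$$
|\langle T^*b_Q,g\rangle|=|\langle b_Q,Tg-u\rangle|\lesssim\|b_Q\|_1.
$$
Now let $g=(g_s)$ be a vector function with the same two properties. Apply Lemma~\ref{far} to each $g_s$ and the single interval $I_s$. We get $u\in\cV(Q)$ with
$$
\sup_Q|Pg-u|^2\lesssim\sum_s\sum_j2^{-j}\av{g_s}{2,Q_j}^2\le1,
$$
so $|\langle Pb_Q,g\rangle|\lesssim\|b_Q\|_1$ as well. Take the supremum over $g$ and sum over $Q$.
\end{proof}

The estimate \eqref{weak} follows by applying Chebyshev's inequality to $T^*h'$ in $L^2$ and to $T^*h''$ in $L^1(\Omega^c)$.

\section{The proof of Theorem \ref{simple}}\label{s4}

Note that $\sum f_s=T^*F$ for admissible $F$.

\subsection{Truncation of admissible functions}
The next lemma holds for arbitrary disjoint intervals. Its proof follows Bourgain's method for $K$-closedness \cite{Bour2}.

\begin{lemma}\label{kcl}
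If $F$ is admissible and $\lambda>0$, then $F=U+V$, where $U$ and $V$ are admissible and
$$
\|U\|_1+\lambda^{-1}\|V\|_2^2\lesssim\E\,\theta_\lambda(|F|).
$$
\end{lemma}

\begin{proof}
Denote the right-hand side by $\delta$ and let $h=F\one_{\{|F|>\lambda\}}$. Then $\|h\|_1\le\delta$ and $\|F-h\|_2^2\le\lambda\delta$. Apply Lemma~\ref{cz} and put $U=Ph''$, $V=P(F-h+h')$. We have $U+V=PF=F$, $\|V\|_2^2\lesssim\lambda\delta$ and $\int_{\Omega^c}|U|\lesssim\delta$. Finally, $U=h+(F-h)-V$, so
$$
\int_\Omega|U|\le\|h\|_1+|\Omega|^{1/2}\big(\|F-h\|_2+\|V\|_2\big)\lesssim\delta.\qedhere
$$
\end{proof}

\subsection{Intervals of one rank}
The following form of Bourgain's theorem is proved in Section~\ref{s7}.

\begin{lemma}\label{bcyc}
For each $\varkappa$ in a finite set, let $\phi_{\varkappa,J}$ be functions on $\Z_\nu$ with spectra in pairwise disjoint intervals $J\subset[0,\nu)$. The family of intervals may depend on $\varkappa$. Then
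\begin{equation}\label{bc}
\sum_{x\in\Z_\nu}\Big(\sum_\varkappa\Big|\sum_J\phi_{\varkappa,J}(x)\Big|^2\Big)^{1/2}\lesssim\sum_{x\in\Z_\nu}\Big(\sum_{\varkappa,J}|\phi_{\varkappa,J}(x)|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

Suppose that all $I_s$ are simple of the same rank $k$. On a fixed $k$-atom, each $f_s$ has the form $w_\varkappa\phi_{\varkappa,J}(x_k)$, where $\varkappa\in m_{k+1}\Z_+$ and the $\phi_{\varkappa,J}$ are as in the lemma with $\nu=p_k$. On this atom
$$
\big(\E_{k+1}|T^*F|\big)^2\le\E_{k+1}|T^*F|^2=\sum_\varkappa\Big|\sum_J\phi_{\varkappa,J}(x_k)\Big|^2.
$$
So \eqref{bc} gives $\|T^*F\|_1\lesssim\|F\|_1$ in this case.

\subsection{Intervals of all ranks}
We use Davis' decomposition \cite{Dav} in a form that preserves the spectra, as M\"uller \cite{Mul} did for Hardy martingales. Assign one rank to each $I_s$. Let $F_k$ be the part of $F$ formed by the coordinates of rank $k$. The function $a_k=|F_k|$ is $\F_{k+1}$-measurable by \eqref{block}; define $S_k$ and $S$ by \eqref{Sk}.

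For each $k$-atom $A$, apply Lemma~\ref{kcl} to the intervals of rank $k$, the function $F_k\one_A$ and $\lambda=S_k|_A$. Multiply the two parts by $\one_A$, which keeps them admissible, and sum over $A$. We obtain $F_k=U_k+V_k$, and by \eqref{tel}
$$
\sum_k\E|U_k|+\sum_k\E\frac{|V_k|^2}{S_k}\lesssim\E S.
$$
The previous subsection gives $\sum_k\|T^*U_k\|_1\lesssim\E S$.

Let $|g|\le1$, and let $G_k$ be the part of $Tg$ formed by the coordinates of rank $k$. Intervals of rank $k\ge l$ are unions of $l$-blocks. So, with $S_{-1}=0$, \eqref{bessel} gives
$$
\sum_k\E\,S_k|G_k|^2=\sum_l\E\Big[(S_l-S_{l-1})\sum_{k\ge l}\E_l|G_k|^2\Big]\le\E S.
$$
By the Cauchy--Schwarz inequality, $|\sum_k\langle T^*V_k,g\rangle|=|\sum_k\langle V_k,G_k\rangle|\lesssim\E S$. Letting $\eps\to0$, we get Theorem~\ref{simple} for $q=1$.

Now split $F$ itself by Lemma~\ref{kcl}. Since $\theta_\lambda(|a+b|)\le2|a|+4|b|^2/\lambda$, the cases $q=1$ and $q=2$ give $\E\theta_\lambda(|T^*F|)\lesssim\E\theta_\lambda(|F|)$ for all $\lambda>0$. For $1<q<2$ we integrate this against $\lambda^{q-2}d\lambda$. As $\int_0^\infty\theta_\lambda(t)\lambda^{q-2}d\lambda=c_qt^q$ and the factor $c_q$ appears on both sides, the theorem follows.

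\section{The proof of the upper estimate for $\cB(q)$}\label{s5}

Put $\eta=\sqrt{q-1}$. Since $\cB(q)\le\cA(q')\lesssim\eta^{-2}$, we may assume that $\eta$ is less than a small absolute constant. In particular, $q'\ge3$.

\subsection{Reduction to initial segments of blocks}
Let $t_s\ge0$ be the least integer such that $I_s$ lies in one $(t_s+1)$-block. The intervals with $t_s=0$ are simple and are covered by Theorem~\ref{simple}, so assume that all $t_s\ge1$. The first and the last points of $I_s$ lie in different $t_s$-blocks. Let $I_s^-$ and $I_s^+$ be the intersections of $I_s$ with these two blocks. The rest $I_s^0$ of $I_s$ is simple or empty. Decompose $F=F^-+F^0+F^+$ accordingly.

By \eqref{block}, $|f_s|$ is $\F_{t_s+1}$-measurable and $|f_s^\pm|\le\E_{t_s}|f_s|$. Minkowski's inequality and \eqref{lep}, applied to $a_k=(\sum_{t_s=k}|f_s|^2)^{1/2}$, give $\|F^\pm\|_q\lesssim\|F\|_q$. Hence also $\|F^0\|_q\lesssim\|F\|_q$, and Theorem~\ref{simple} applies to $F^0$.

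Choose $N$ so that all the intervals lie in $[0,m_N)$. The map $f\mapsto w_{m_N-1}\bar f$ sends $w_n$ to $w_{m_N-1-n}$ and so reduces the case of $F^-$ to that of $F^+$. Changing notation, we may thus assume that
$$
I_s=[b_s^{(t_s)},b_s],\qquad1\le t_s\le N.
$$
Consider the $\ell^2$-valued martingale $X_k=(X_{k,s})_s$, where $X_{k,s}=\E_k(\bar w_{b_s}f_s)$. It has the following properties, by \eqref{block}.
\begin{itemize}
\item[(i)] If $k\ge t_s$, then $w_{b_s}X_{k,s}=f_s$. In particular, $|X_N|=|F|$.
\item[(ii)] If $k<t_s$, then $w_{b_s}(X_{k+1,s}-X_{k,s})$ has spectrum in $[b_s^{(k+1)},b_s^{(k)})\subset I_s$. This interval is empty or simple of rank $k$, and these intervals are pairwise disjoint.
\item[(iii)] The functions $w_{b_s}$ with $t_s\ge k$ are orthogonal on every $k$-atom, because the numbers $b_s^{(k)}\in I_s$ are distinct.
\end{itemize}

Applying Theorem~\ref{simple} and \eqref{bdg} to all the differences in (ii) would cost the constant $\eta^{-2}$ of Doob's inequality. Instead, we shall follow only the coordinates that are the next to stop moving, taking as many as fit into the length $\eta|X_k|$. This proportion is dictated by the curvature of $|\bx|^q$ on the unit sphere, which is of order $\eta^2$ in the radial direction and of order $1$ in the others.

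\subsection{A convexity lemma}
For vectors $\bx\ne0$ and $\by$ in a Hilbert space put
$$
\cR(\bx,\by)=|\by|^q-|\bx|^q-q|\bx|^{q-2}\operatorname{Re}\langle\bx,\by-\bx\rangle\ge0,\qquad\psi_\bx(c)=c\,(|\bx|+c)^{q-1}.
$$
The function $\psi_\bx$ increases, and $\psi_\bx(2c)\le4\psi_\bx(c)$.

\begin{lemma}\label{conv}
Let $\Pi$ be an orthogonal projection and $\lambda=\eta|\bx|$.
\begin{itemize}
\item[(a)] If $|\Pi\bx|\le\lambda$ and $|\Pi\by|\ge2\lambda$, then $\eta\,\psi_\bx(|\Pi\by|)\lesssim\cR(\bx,\by)$.
\item[(b)] If $|\Pi\bx|\ge\lambda$ and $|\Pi\by|\le\lambda/2$, then $\eta\,\psi_\bx(\lambda)\lesssim\cR(\bx,\by)$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity, let $|\bx|=1$. Write $\by=r\bz$ with $r\ge0$ and $|\bz|=1$. Then
$$
\cR=\varphi(r)+\tfrac q2\,r|\bz-\bx|^2,\qquad\varphi(r)=r^q-1-q(r-1).
$$
The function $\varphi$ is convex, $\varphi(1)=\varphi'(1)=0$, and $\varphi''\gtrsim\eta^2$ on $[2/3,3/2]$. Hence $\varphi(r)\gtrsim\eta^2\max\{1,r\}$ for $r\notin(2/3,3/2)$.

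(a) Let $c=r|\Pi\bz|\ge2\eta$. If $|\Pi\bz|\le4\eta/3$, then $r\ge3/2$ and $\cR\gtrsim\eta^2r\gtrsim\eta c$. Otherwise $|\bz-\bx|\ge|\Pi\bz|/4$, and $\cR\gtrsim r|\Pi\bz|^2\ge\eta c$. This suffices if $r^{q-1}\le4$, because then $\psi_\bx(c)\le5c$. If $r^{q-1}>4$, then $\varphi(r)\ge r^q-2r\ge r^q/2\gtrsim\psi_\bx(c)$.

(b) We need $\cR\gtrsim\eta^2$. This is clear if $r\le2/3$. If $r>2/3$, then $|\Pi\bz|\le3\eta/4$, and so $|\bz-\bx|\ge\eta/4$.
\end{proof}

\subsection{The stopping times}
Let $\Pi_{k,l}$ be the projection onto the coordinates $s$ with $k<t_s\le l$. We define stopping times $\sigma_j$ and $\F_{\sigma_j}$-measurable functions $\Gamma_j$, starting with $\sigma_0=0$ and $\Gamma_0=\eps>0$. On the set where $\sigma=\sigma_j<N$, put
$$
\bx_j=(X_\sigma,\eta^2\Gamma_j)\in\ell^2\oplus\mathbb C,\qquad\lambda=\eta|\bx_j|.
$$
The projections $\Pi_{k,l}$ annihilate the added coordinate. Let $H$ be the largest integer in $[\sigma,N]$ such that $|\Pi_{\sigma,H}X_\sigma|\le\lambda$. Let $\tau=\sigma_{j+1}$ be the least $k>\sigma$ such that
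$$
k=\min\{H+1,N\}\quad\text{or}\quad|\Pi_{\sigma,H}X_k|>2\lambda.
$$
Since $H$ and $\lambda$ are $\F_\sigma$-measurable, $\tau$ is a stopping time. Finally, put
\begin{gather*}
\by_j=(X_\tau,\eta^2\Gamma_j),\qquad\alpha=|\Pi_{\sigma,H}X_\tau|,\qquad\beta=|\Pi_{\sigma,\tau}X_\tau|,\\
c_j=\max\{\lambda,\alpha,\beta\},\qquad\Gamma_{j+1}=\Gamma_j+c_j.
\end{gather*}
Where $\sigma_j=N$, put $\sigma_{j+1}=N$, $c_j=0$, $\Gamma_{j+1}=\Gamma_j$ and $\bx_j=\by_j=(X_N,\eta^2\Gamma_j)$. Then $\sigma_N=N$, and $\Gamma=\Gamma_N$ takes finitely many values. We suppress the dependence of $\sigma,\tau,H,\lambda,\alpha,\beta$ on $j$.

The estimate $\cB(q)\lesssim\eta^{-1}$ follows from the next two lemmas by letting $\eps\to0$.

\begin{lemma}
We have $\|\sum_sf_s\|_q\lesssim\|\Gamma\|_q$.
\end{lemma}

\begin{proof}
For a vector $z$ put $\Lambda z=\sum_sw_{b_s}z_s$. By (i), $\sum_sf_s=\sum_j\Lambda\Pi_{\sigma,\tau}X_\tau$, the sum being taken over $j$ with $\sigma_j<N$. We write
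\begin{equation}\label{three}
\Pi_{\sigma,\tau}X_\tau=\Pi_{\sigma,H}(X_\tau-X_\sigma)+\Pi_{\sigma,H}X_\sigma+(\Pi_{\sigma,\tau}-\Pi_{\sigma,H})X_\tau.
\end{equation}

The first terms add up to $Y_N$, where $Y_0=0$ and $Y_{k+1}-Y_k=\Pi_{\sigma,H}(X_{k+1}-X_k)$ for $\sigma\le k<\tau$. Thus $Y_{k+1,s}-Y_{k,s}$ equals $X_{k+1,s}-X_{k,s}$ times the indicator of a set in $\F_k$. Hence $Y$ is a martingale, and the functions $w_{b_s}(Y_{k+1,s}-Y_{k,s})$ have spectra in the disjoint simple intervals from (ii). Moreover, $|\Pi_{\sigma,H}(X_k-X_\sigma)|\le3c_j$ for $\sigma\le k\le\tau$, so $\sup_k|Y_k|\le3\Gamma$. Theorem~\ref{simple} and \eqref{bdg} give $\|\Lambda Y_N\|_q\lesssim\|\Gamma\|_q$.

Let $z$ be the third term in \eqref{three}. It equals $-\Pi_{\tau,H}X_\tau$ if $\tau\le H$, and $\Pi_{\tau-1,\tau}X_\tau$ if $\tau=H+1$. So $z$ is $\F_\tau$-measurable, $|z|\le c_j$, and $z$ involves only coordinates with $t_s\ge\tau$. By (iii), $\E(|\Lambda z|^2\,|\,\F_\tau)=|z|^2$. The conditional Cauchy--Schwarz inequality gives
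$$
\E\,|\Lambda z|\,|g|\le\E\,c_jM_2g
$$
for every $g\in L^{q'}$. The same argument, with $\sigma$ in place of $\tau$, applies to the second term. We sum over $j$ and use that $\|M_2g\|_{q'}\lesssim\|g\|_{q'}$ for $q'\ge3$.
\end{proof}

\begin{lemma}
We have $\|\Gamma\|_q\lesssim\eta^{-1}\|F\|_q+\eps$.
\end{lemma}

\begin{proof}
Let $D_k=|\Pi_{0,k}X_N|$ and $\psi=\psi_{\bx_j}$. By (i), $D_\sigma\le|\bx_j|$ and $D_\tau^2=D_\sigma^2+\beta^2$. We claim that on $\{\sigma_j<N\}$
\begin{equation}\label{charge}
\eta\,\psi(c_j)\lesssim\cR(\bx_j,\by_j)+(D_\tau^q-D_\sigma^q)+|\by_j|^q\one_{\{\tau=N\}}.
\end{equation}

\emph{Case 1: $c_j=\alpha>2\lambda$.} Apply Lemma~\ref{conv}(a) with $\Pi=\Pi_{\sigma,H}$.

\emph{Case 2: $\beta\ge c_j/4$.} Then $\beta\ge\eta|\bx_j|/4$. By the concavity of $t^{q/2}$,
$$
D_\tau^q-D_\sigma^q\ge\tfrac q2\beta^2D_\tau^{q-2}\ge\frac{\beta}{2(|\bx_j|+\beta)}\,\psi(\beta)\gtrsim\eta\,\psi(c_j).
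$$

\emph{Case 3: neither of the above holds.} Then $\alpha\le c_j\le2\lambda$ and $\beta<\lambda/2$. In particular $\tau=\min\{H+1,N\}$, and it suffices to estimate $\eta\psi(\lambda)$. If $H<N$, then $|\Pi_{\sigma,\tau}X_\sigma|>\lambda$ by the maximality of $H$, and Lemma~\ref{conv}(b) applies with $\Pi=\Pi_{\sigma,\tau}$. Let $H=\tau=N$. If $|\by_j|\le\lambda/2$, Lemma~\ref{conv}(b) applies with $\Pi$ the identity. Otherwise $\eta\psi(\lambda)\le2\eta^2|\bx_j|^q\le2\lambda^q\le8|\by_j|^q$. This proves \eqref{charge}.

By optional stopping, the linear term in $\cR(\bx_j,\by_j)$ has mean zero. Therefore
$$
\E\,\cR(\bx_j,\by_j)=\E\big(|\by_j|^q-|\bx_j|^q\big)\le\E\big(|\bx_{j+1}|^q-|\bx_j|^q\big).
$$
The second term in \eqref{charge} also telescopes, and at each point the third occurs for only one $j$. So, after summation over $j$, each of the three terms has expectation at most $\E|\bx_N|^q\le\|F\|_q^q+\eta^2\E\Gamma^q$.

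On the other hand, $\Gamma_{j+1}\le\eta^{-2}(|\bx_j|+c_j)$ and $\eta^{-2(q-1)}=(\eta^2)^{-\eta^2}\le e^{1/e}<3/2$. Hence
$$
\Gamma_{j+1}^q-\Gamma_j^q\le2c_j\Gamma_{j+1}^{q-1}\le3\psi(c_j).
$$
Altogether, with an absolute constant $C$,
$$
\eta\,(\E\Gamma^q-\eps^q)\le C\big(\|F\|_q^q+\eta^2\,\E\Gamma^q\big).
$$
For $\eta\le1/(2C)$ the last term is absorbed by the left-hand side. The lemma follows, since $\eta^{-1/q}\le\eta^{-1}$.
\end{proof}

\subsection{The proof of \eqref{orl}}
The intervals are again arbitrary. We use Yano's extrapolation argument, with Lemma~\ref{kcl} in place of ordinary truncation. For $n\ge0$ let $\lambda_n=2^{2^n}$ and $\delta_n=\E\theta_{\lambda_n}(|F|)$, and let $F=U_n+V_n$ be the corresponding decomposition. The numbers $\delta_n$ decrease to $0$. So in the finite-dimensional space of admissible functions we have
$$
F=V_0+\sum_{n\ge0}F_n,\qquad F_n=V_{n+1}-V_n=U_n-U_{n+1}.
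$$
Here $\|F_n\|_1\lesssim\delta_n$ and $\|F_n\|_2^2\lesssim\lambda_{n+1}\delta_n$. For $q=1+2^{-n}$, H\"older's inequality gives $\|F_n\|_q^q\lesssim\lambda_{n+1}^{q-1}\delta_n=4\delta_n$. Considering separately $\delta_n\ge1/\lambda_n$ and $\delta_n<1/\lambda_n$, we see that $\delta_n^{1/q}\le2\delta_n+\lambda_n^{-1/2}$. Thus the bound for $\cB(q)$ yields
$$
\|T^*F_n\|_1\lesssim2^{n/2}\big(\delta_n+\lambda_n^{-1/2}\big)\lesssim2^{n/2}\Big(\int_{\{|F|>\lambda_n^{1/4}\}}|F|+\lambda_n^{-1/2}\Big).
$$
The sum over $n$ is $\lesssim1+\int\Phi(|F|)$. Finally, $\|T^*V_0\|_1\le\|V_0\|_2\lesssim1+\|F\|_1$.

\section{The proof of the lower estimates}\label{s6}

Fix any Vilenkin system and $\eps\in(0,1)$. Divide an initial string of digits $x_0,x_1,\dots$ into consecutive groups numbered $i=0,1,\dots$. Choose sets $E_i$ that depend only on the digits of the $i$-th group, and put $\xi_i=\one_{E_i}/|E_i|$. These functions are independent and have mean $1$. If the groups are long, all $|E_i|$ can be made arbitrarily close to $\eps$. The norms computed below depend only on the numbers $|E_i|$, and do so continuously. We therefore compute them as if $|E_i|=\eps$.

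We also use that an $\F_l$-measurable function $f$ with $\E_kf=0$ has spectrum in $[m_k,m_l)$.

\subsection{Two classical examples}
Let $q<1$. The functions $f_i=1-\xi_i$, $0\le i<n$, have spectra in disjoint intervals and tend to $1$ in $L^q$ as $\eps\to0$. Hence $n\le\cB(q)\sqrt n$ for all $n$, and $\cB(q)=\infty$.

For $\cA(p)$ we use the standard example for martingale transforms. Let $L=\lceil p\rceil$, $\eps=1/2$ and $g=\xi_0\cdots\xi_{L-1}$, so that $\|g\|_{p'}=2^{L/p}\le4$. Let $\Theta$ be the set of positions of the digits in the groups with even $i<L$, and let $n=\sum_{k\in\Theta}(p_k-1)m_k$. Then $[0,n)$ is the union over $k\in\Theta$ of the differences between the $(k+1)$-block and the $k$-block of $n$. By \eqref{block},
$$
\bar w_nP_{[0,n)}(w_ng)=\sum_{k\in\Theta}(\E_{k+1}-\E_k)g=\sum_{i<L\text{ even}}\xi_0\cdots\xi_{i-1}(\xi_i-1).
$$
For even $i<L$, this function has modulus at least $\frac23\,2^i$ on $E_0\cap\dots\cap E_{i-1}\setminus E_i$, a set of measure $2^{-i-1}$. So its $L^1$-norm is at least $L/6$. By duality, $\cA(p)\ge p/24$.

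\subsection{The case $1\le q\le2$: a multiplicative cascade}
Fix an integer $L\ge2$ and let $\eps=1/(2L)$. Index the groups of digits by the words $u$ of length $|u|<L$ in the alphabet $\{1,\dots,L\}$, the empty word included. The words are ordered lexicographically, each word preceding its extensions. Let $N$ be the total number of digits used. For $|u|\le L$ and $0\le l\le L$ put
$$
\rho_u=L^{-|u|}\prod_{z\text{ a proper prefix of }u}\xi_z,\qquad\mu_u=\sum_{\substack{|z|=L\\z\text{ extends }u}}\rho_z,\qquad W_l=\sum_{|u|=l}\rho_u.
$$

Let $|u|<L$. The groups indexed by $u$ and its extensions fill an interval $[k,k')$ of positions. The function $\rho_u$ is $\F_k$-measurable, $\mu_u$ is $\F_{k'}$-measurable, and $\E_k\mu_u=\rho_u$. Therefore
$$
f_u=w_{|u|m_N}\,(\rho_u-\mu_u)
$$
has spectrum in $|u|m_N+[m_k,m_{k'})$. These intervals are pairwise disjoint: words of the same length give disjoint intervals $[k,k')$, and words of different lengths give different $N$-blocks. So $F=(f_u)_{|u|<L}$ is admissible. Its sum is
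$$
f=\sum_uf_u=\sum_{l<L}w_{lm_N}(W_l-W_L).
$$
Since $W_l-W_L=\E_N(\bar w_{lm_N}f)$, we have
\begin{equation}\label{max}
\|f\|_1\ge\E\max_{l<L}|W_l-W_L|.
\end{equation}

We now estimate the right-hand side and $\|F\|_q$, taking all $|E_u|=\eps$. Then $\rho_u\in\{0,2^{|u|}\}$ and $W_l=2^lZ_l$, where $Z_l$ is the number of words of length $l$ with $\rho_u\ne0$. The sequence $Z_l$ is a Galton--Watson process in which an individual has $L$ children with probability $1/(2L)$ and no children otherwise. Thus $W_l$ is a martingale with mean $1$. The offspring variance is at most $L/2$, so $\E W_{l+1}^2-\E W_l^2\le4^{l+1}(L/2)\E Z_l=2^{l+1}L$. Consequently
\begin{equation}\label{mom}
\E W_l^2\le2^{l+1}L,\qquad\E W_lZ_l\le2L.
\end{equation}

The events $\{Z_l>0=Z_{l+1}\}$, $l<L$, are disjoint, and $W_L=0$ on each of them. Using Jensen's inequality for the probability measure $W_l\,dx$, and then \eqref{mom}, we get
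$$
\E\max_{l<L}|W_l-W_L|\ge\sum_{l<L}\E\,W_l(1-\eps)^{Z_l}\ge L\Big(1-\frac1{2L}\Big)^{2L}\ge\frac L4.
$$

Let $1\le q\le1+1/L$. By H\"older's inequality and \eqref{mom}, $\|W_l\|_q^q\le(2^{L+1}L)^{1/L}\le4$ for $l\le L$. Since $\sum_{|u|=l}\mu_u=W_L$ for each $l$, we have $\sum_{|u|<L}\mu_u^2\le LW_L^2$. For $l\ge1$ the number $Z_l$ is a multiple of $L$, so $\sum_{|u|=l}\rho_u^2=4^lZ_l\le W_l^2/L$. Hence
$$
\|F\|_q\le\sqrt L\,\|W_L\|_q+1+\frac1{\sqrt L}\sum_{1\le l<L}\|W_l\|_q\le9\sqrt L.
$$

Together with \eqref{max}, this gives, after normalization, an admissible $F$ such that
\begin{equation}\label{ex}
\|F\|_{1+1/L}\le1,\qquad\Big\|\sum_uf_u\Big\|_1\ge\frac{\sqrt L}{40}.
\end{equation}
Thus $\cB(q)\ge\sqrt L/40$ whenever $1\le q\le1+1/L$. Since also $\cB(q)\ge1$, we conclude that $\cB(1)=\infty$ and $\cB(q)\gtrsim(q-1)^{-1/2}$ for $1<q\le2$. Theorem~\ref{main} is proved.

Further, $\Phi(t)\lesssim\sqrt L\,(1+t^{1+1/L})$, so the functions in \eqref{ex} satisfy $\int\Phi(|F|)\lesssim\sqrt L$. If $\Psi\ge0$ is increasing and $\Psi=o(\Phi)$ at infinity, then $\int\Psi(|F|)=o(\sqrt L)$ as $L\to\infty$. So \eqref{orl} fails for $\Psi$, and Theorem~\ref{end} is proved as well.

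\begin{remark}
The example uses fewer than $L^L$ intervals. So the best constant in \eqref{B} for $q=1$ and $n$ intervals grows at least like $(\log n/\log\log n)^{1/2}$. We have not determined its exact order.
\end{remark}

\section{Bourgain's inequality on cyclic groups}\label{s7}

It remains to derive Lemma~\ref{bcyc} from Bourgain's theorem \cite{Bour}, which states that \eqref{B} holds on $\T$ for $q=1$ with an absolute constant. We use Marcinkiewicz--Zygmund sampling; a transference to cyclic groups by sampling also appears in \cite{CH}.

\begin{proof}[Proof of Lemma \ref{bcyc}]
For each $\varkappa$, at most one interval meets both $[0,\nu/2)$ and $[\nu/2,\nu)$, and for these intervals \eqref{bc} is trivial. The other intervals form two families, which we treat separately. After a modulation we may therefore assume that all $J$ lie in $[0,n]$, where $n=\lfloor\nu/2\rfloor$. Identify $x\in\Z_\nu$ with $x/\nu\in\R/\Z$, and extend each $\phi_{\varkappa,J}$ to a trigonometric polynomial with spectrum in $J$.

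Number the indices $\varkappa$ by integers. For any signs $\eps_\varkappa$, the polynomials $\eps_\varkappa e(\varkappa\nu t)\phi_{\varkappa,J}(t)$ have spectra in disjoint intervals of $\Z$. Apply Bourgain's theorem to them and average over the signs. By Khintchine's inequality, we get \eqref{bc} with integrals over $\R/\Z$ in place of the sums over $x$. So it is enough to show that
\begin{equation}\label{mz}
\frac1\nu\sum_{x\in\Z_\nu}|\phi(x/\nu)|\asymp\int_0^1|\phi(t)|\,dt
\end{equation}
for $\ell^2$-valued polynomials $\phi$ with spectrum in $[0,n]$.

Let $h=\nu-n\ge\nu/2$ and
$$
K(t)=\frac1h\sum_{i=0}^{\nu-1}e(it)\sum_{j=0}^{h-1}e(-jt).
$$
The Fourier coefficients of $K$ equal $1$ on $[0,n]$ and vanish outside $(n-\nu,\nu)$. Hence
$$
\phi(t)=\int_0^1\phi(y)K(t-y)\,dy=\frac1\nu\sum_{x\in\Z_\nu}\phi(x/\nu)K(t-x/\nu).
$$
By the Cauchy--Schwarz inequality and Parseval's identity, both $\int_0^1|K|$ and $\sup_t\nu^{-1}\sum_x|K(t+x/\nu)|$ are at most $\sqrt{\nu/h}\le\sqrt2$. The two representations of $\phi$ now give the two inequalities in \eqref{mz}.
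\end{proof}

\end{document}
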